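\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[The Lagrangian fibration of a quartic del Pezzo surface]
{A short proof of the Lagrangian fibration theorem for the cotangent
bundle of a quartic del Pezzo surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kim and Lee that the natural
map $\Phi:T^*_X\to\CC^2$ is a Lagrangian fibration for every del Pezzo
surface $X$ of degree 4. It comes down to the fact that a polynomial of
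degree at most six with four double roots is zero. We also identify every
level surface of $\Phi$ with a variety of lines minus 16 points.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex.

A section of $\Sym^mT_X$ on a projective manifold $X$ is the same thing as
a regular function on the cotangent bundle $T_X^*$ that is homogeneous of
degree $m$ on the fibers. For a few manifolds these functions define a
fibration that is Lagrangian for the canonical symplectic form $\omega$.
The model is Hitchin's fibration for moduli spaces of vector bundles
\cite{Hit87}. Kim and Lee \cite{KL} showed that del Pezzo surfaces of
degree 4 are also examples.

Let $X$ be such a surface. We use its two classical descriptions
(see Chapter 8 of \cite{Dol}). It is the blow-up of $\PP^2$ at five points
$p_1,\dots,p_5$, no three of them collinear. It is also the intersection in
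$\PP^4$ of the quadrics defined by
\[
Q_1=\sum_{i=1}^5y_i^2,\qquad Q_2=\sum_{i=1}^5a_iy_i^2,
\]
where the $a_i$ are distinct, and it contains 16 lines
$\ell_1,\dots,\ell_{16}$. The forms $Q_1,Q_2$ induce sections of
$\Sym^2T_X$, as we recall in Section 2.1, and hence a morphism
\[
\Phi=(Q_1,Q_2):T_X^*\longrightarrow\CC^2 .
\]
Its fibers $S_e=\Phi^{-1}(e)$ are called level surfaces. We give them their
reduced structure. In Section 2 we prove the main theorem of \cite{KL}.

\begin{theorem}[Kim--Lee]\label{t.main}
For every del Pezzo surface $X$ of degree 4, the map $\Phi$ is a Lagrangian
fibration. More precisely, for every $e\in\CC^2$, including $e=0$, the fiber
$S_e$ is nonempty of pure dimension two, and $\omega$ restricts to zero on
its smooth locus.
\end{theorem}

Several proofs are known.
\begin{itemize}
\item In \cite{KL}, the linear conditions on the coefficients of a section
of $\Sym^2T_X$ are written out, and the vanishing of the Poisson bracket
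$\{Q_1,Q_2\}$ is checked with Magma.
\item Beauville, Etesse, H\"oring, Liu and Voisin \cite{BEHLV} treat
intersections of two quadrics of any dimension. For general $X$ they show
that a general fiber is an abelian variety minus a subset of codimension at
least two. They conclude by Hartogs' principle and specialization.
\item One can view $X$ as a moduli space of bundles and identify $\Phi$
with a Hitchin map; see Section 1.1 of \cite{BEHLV}, and also \cite{BHL}.
\item Hitchin \cite{Hit25} starts from explicit generators found in
\cite{BEHLV} and recognizes them as Gaudin Hamiltonians, which commute.
\end{itemize}

The proof below needs no coordinate formulas for the tensors, no abelian
varieties and no moduli spaces, and the bracket is never computed. The
bracket is a section of $\Sym^3T_X$, and a count of roots shows that this
bundle has no nonzero section. This vanishing is also contained in the
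isomorphism $\bigoplus_mH^0(X,\Sym^mT_X)\simeq\CC[Q_1,Q_2]$, which comes
from Theorem 5.1 of De Oliveira and Langdon \cite{OL}. We do not use that
isomorphism.

The idea of testing symmetric tensors on the conormal directions of a conic
fibration is taken from H\"oring, Liu and Shao \cite{HLS}, who express it
through total dual VMRTs. Our count of roots is an elementary form of the
divisor class computations made there and in Section 2 of \cite{Zh}.

\medskip

In Section 3 we recover the description of the level surfaces given in
\cite{KL}. It is not needed for Theorem \ref{t.main}. Put
$b_i=(1,a_i)\in\CC^2$, and let $\Gamma_i$ be the elliptic curve
$X\cap\{y_i=0\}$.

\begin{theorem}\label{t.level}
Let $e\in\CC^2\setminus\{0\}$.
\begin{itemize}
\item[(a)] If $e\notin\bigcup_i\CC b_i$, then $S_e$ is the complement of 16
points in the Jacobian of the genus two curve branched over
$[b_1],\dots,[b_5],[e]\in\PP^1$.
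\item[(b)] If $e\in\CC b_i$, then $S_e$ has two irreducible components.
Each is the complement of 8 points in a $\PP^1$-bundle over $\Gamma_i$.
Their intersection is a union of two disjoint sections of either bundle, so
it meets every fiber in two distinct points.
\end{itemize}
\end{theorem}

Part (b) corrects one detail. The intersection is called an elliptic curve
in Theorem 1.2(b)(iii) of \cite{KL}, whereas it consists of two disjoint
copies of one. The proof uses the lines on an auxiliary threefold. This
construction is due to \cite[Section 4.2]{BEHLV}, where it describes the
general fiber by means of a rational map. We observe that for surfaces it
gives an isomorphism for every $e$, directly from the equations.

\section{The Lagrangian fibration on the cotangent bundle}

\subsection{Description of $\Phi$}

Let $B_i$ be the symmetric bilinear form of $Q_i$, so that for
$x,v\in\CC^5$ and $t\in\CC$,
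\begin{equation}\label{eq.expand}
Q_i(tx+v)=t^2Q_i(x)+2tB_i(x,v)+Q_i(v).
\end{equation}
By adjunction $K_X\simeq\cO_X(-1)$. Contraction of vectors with 2-forms
therefore gives $T_X(-1)\simeq T_X\otimes K_X\simeq T_X^*$. By the Euler
sequence, the fiber over $[x]\in X$ is
\begin{equation}\label{eq.cotangent}
T^*_{X,[x]}\simeq\{v\in\CC^5\mid B_1(x,v)=B_2(x,v)=0\}/\CC x .
\end{equation}
A nonzero class $v$ corresponds to a covector whose kernel is the direction
of the line joining $[x]$ and $[v]$.

By \eqref{eq.expand}, each $Q_i$ descends to a quadratic form on the plane
\eqref{eq.cotangent}. These are the sections of $\Sym^2T_X$ considered in
\cite{OL} and \cite{KL}, and
\[
\Phi([x],v)=(Q_1(v),Q_2(v)).
\]

\subsection{Vanishing of $H^0(X,\Sym^3T_X)$}

Projection from $p_i$ defines a morphism $f_i:X\to\PP^1$ with connected
fibers. It has four singular fibers, one for each $j\ne i$. Such a fiber is
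the sum of the exceptional curve $E_j$ over $p_j$ and the proper transform
of the line $p_ip_j$, and these two curves cross transversally. We regard
$f_i$ as a rational function, choosing the coordinate on $\PP^1$ so that
the fiber over $\infty$ is smooth.

\begin{proposition}\label{p.cubic}
$H^0(X,\Sym^3T_X)=0$.
\end{proposition}

\begin{proof}
Let $R$ be a section, viewed as a cubic form on covectors, and let $f$ be
one of the $f_i$. The function $R(df)$ is regular away from
$f^{-1}(\infty)$. As $f_*\cO_X=\cO_{\PP^1}$, we have
\[
R(df)=P(f)
\]
for a polynomial $P$. Since $R(d(1/f))=-f^{-6}P(f)$ is regular along
$f^{-1}(\infty)$, we have $\deg P\le6$.

At the node of a singular fiber $f^{-1}(c)$, take local coordinates $z,w$
with $f=c+zw$. Then
\[
R(w\,dz+z\,dw)=P(c+zw)=P(c)+P'(c)\,zw+\cdots .
\]
The left side vanishes to order at least 3 at the origin, so
$P(c)=P'(c)=0$. Thus $P$ has four double roots, and $P=0$.

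Hence $R(df_i)=0$ for $i=1,\dots,5$. The lines joining a general point of
$\PP^2$ to $p_1,\dots,p_5$ are distinct, so at that point the binary cubic
form $R$ vanishes in five distinct directions. Therefore $R=0$.
\end{proof}

\subsection{Tangent planes of the level surfaces}

\begin{proof}[\bf Proof of Theorem \ref{t.main}]
Suppose first that $e=0$. By \eqref{eq.expand}, a nonzero covector
$([x],v)$ lies in $S_0$ exactly when the line joining $[x]$ and $[v]$ lies
in $X$. So $S_0$ is the union of the zero section and the conormal bundles
of $\ell_1,\dots,\ell_{16}$. All of these are Lagrangian surfaces.

Now let $e\neq0$. Choose a basis $H,G$ of $\CC Q_1+\CC Q_2$ such that
$S_e=\{H=0,\ G=1\}$. Over a point of $X$ outside the 16 lines, the binary
quadratic forms $H$ and $G$ have no common nontrivial zero, by the previous
paragraph. Hence $H$ is not identically zero, and rescaling a nontrivial
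zero of $H$ gives a point of $S_e$.

In local coordinates $z_1,z_2$ on $X$, with dual fiber coordinates
$u_1,u_2$, the Poisson bracket is
\[
\{H,G\}=\sum_{j=1}^2\left(H_{z_j}G_{u_j}-H_{u_j}G_{z_j}\right).
\]
It is a regular function on $T_X^*$, homogeneous of degree 3 in $u_1,u_2$.
By Proposition \ref{p.cubic}, $\{H,G\}=0$.

What remains is the usual passage from commuting functions to Lagrangian
fibers, arranged so as to allow multiple components. Let $D$ be the reduced
hypersurface $\{H=0\}$. Each component of its singular locus has dimension
at most two and is stable under scaling, so it meets $\{G=1\}$ in dimension
at most one. Each component of $S_e$ has dimension at least two. It is
therefore enough to consider points $q\in S_e$ at which $D$ is smooth.

Near such a point, $H=h^k$ for some $k\geq1$ and some holomorphic function
$h$ with $d_qh\ne0$. From $\{H,G\}=0$ we get $\{h,G\}=0$. The Euler field
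$\xi=\sum u_j\,\partial/\partial u_j$ is tangent to $D$, so $d_qh(\xi)=0$,
while $d_qG(\xi)=2$. Thus $d_qh$ and $d_qG$ are independent, and near $q$
the set $S_e$ is a smooth surface with tangent plane
$T=\ker d_qh\cap\ker d_qG$. The $\omega$-orthogonal plane $T^\perp$ is
spanned by the Hamiltonian vectors of $h$ and $G$. These lie in $T$ because
$\{h,G\}=0$. Hence $T^\perp=T$, that is, $\omega|_T=0$.
\end{proof}

\begin{remark}
In \cite{KL} the map $\Phi$ is also presented by an arbitrary basis of
$H^0(X,\Sym^2T_X)$. The same count of roots shows that this only changes
the linear coordinates on $\CC^2$. Indeed, the sections $Q_1,Q_2$ are
independent because $\Phi$ is surjective, so it suffices to check that
$h^0(X,\Sym^2T_X)\le2$.

For a section $s$, the function $s(df_i)$ is a polynomial in $f_i$ of
degree at most 4 that vanishes at the four critical values. So $s(df_i)=0$
is at most one linear condition on $s$. Suppose that $s(df_1)=s(df_2)=0$.
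Let $L$ be the pullback of the class of a line in $\PP^2$, and put
$F_i=L-E_i$. We may view $df_i$ as a section $\theta_i$ of
$T_X^*(2F_i)\simeq T_X(K_X+2F_i)$ with isolated zeros. Then
$s=g\,\theta_1\theta_2$, where $g$ is a rational section of the line bundle
of class
\[
-2K_X-2F_1-2F_2=2L-2E_3-2E_4-2E_5 .
\]
It is regular, because $\theta_1\theta_2$ has isolated zeros. No conic is
singular at three non-collinear points, so $g=0$ and $s=0$.
\end{remark}

\section{Level surfaces as varieties of lines}

For $e=(e_1,e_2)\in\CC^2$, let $Z_e\subset\PP^5$ be defined by
\[
Q_1(y_1,\dots,y_5)=e_1y_6^2,\qquad Q_2(y_1,\dots,y_5)=e_2y_6^2 .
\]
Its section by the hyperplane $y_6=0$ is $X$. Let $F(Z_e)$ be the variety
of lines in $Z_e$.

\begin{lemma}\label{l.lines}
$S_e\simeq F(Z_e)\setminus\{\ell_1,\dots,\ell_{16}\}$ for every $e$.
\end{lemma}

\begin{proof}
A line of $\PP^5$ not contained in $\{y_6=0\}$ is spanned by vectors
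$(x,0)$ and $(v,1)$, for a unique $[x]\in\PP^4$ and a unique
$v\in\CC^5/\CC x$. This identifies the variety of such lines with the total
space of $T_{\PP^4}(-1)$. By \eqref{eq.expand}, the line lies in $Z_e$ if
and only if
\[
Q_i(x)=0,\qquad B_i(x,v)=0,\qquad Q_i(v)=e_i\qquad(i=1,2).
\]
By \eqref{eq.cotangent}, these are the equations of $S_e$.
\end{proof}

\subsection{Smooth $S_e$}

We use the following classical theorem (\cite{NR}, \cite{Reid}; see also
\cite{Don}). The variety of lines on a smooth complete intersection of two
quadrics in $\PP^5$ is isomorphic to the Jacobian of the double cover of the
pencil of quadrics branched at its six singular members.

\begin{proof}[\bf Proof of Theorem \ref{t.level}(a)]
The quadric $t_2(Q_1-e_1y_6^2)-t_1(Q_2-e_2y_6^2)$ is singular exactly when
$(t_1:t_2)$ is one of $[b_1],\dots,[b_5],[e]$. These six points are
distinct, so $Z_e$ is smooth. Now apply Lemma \ref{l.lines} and the theorem
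just quoted.
\end{proof}

\subsection{Reducible $S_e$}

Here we use a standard fact about a family of quadric surfaces over a
smooth curve whose discriminant has only simple zeros (see Section 3 of
\cite{HVV}). The lines in its members form a $\PP^1$-bundle over the double
cover of the curve defined by the discriminant. The fibers of this bundle
are the rulings of the quadrics.

\begin{proof}[\bf Proof of Theorem \ref{t.level}(b)]
After scaling and renumbering, $e=b_5$. Put $N=y_1^2+\dots+y_4^2$. Then
$Z_e$ is given by
\[
\sum_{k=1}^4(a_k-a_5)y_k^2=0,\qquad N+y_5^2-y_6^2=0 .
\]
The first equation defines a cone over a smooth quadric surface $\Sigma$ in
$\PP^3=\{y_5=y_6=0\}$. Its vertex is the line $V=\{y_1=\dots=y_4=0\}$,
which meets $Z_e$ only at the two points $n_\pm=(0:0:0:0:\pm1:1)$. The
curve $\Gamma_5=\Sigma\cap\{N=0\}$ is smooth of bidegree $(2,2)$.

For a line $m\subset\Sigma$, let $\Lambda_m\simeq\PP^3$ be the span of $m$
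and $V$. For $j=1,2$, let $A_j\subset F(Z_e)$ be the closed set of lines
that lie in $\Lambda_m$ for some $m$ in the $j$-th ruling of $\Sigma$. A
line $\ell\subset Z_e$ projects from $V$ to a point or a line of $\Sigma$,
so $F(Z_e)=A_1\cup A_2$. For $\ell\in A_j$, the line $m$ is unique and
depends regularly on $\ell$: it is the member of the $j$-th ruling through
the projection of any point of $\ell\setminus V$. Hence $A_j$ is the
variety of lines in the family of quadric surfaces
\[
Z_e\cap\Lambda_m=\{N|_m+y_5^2-y_6^2=0\},\qquad m\in\PP^1 .
\]
The discriminant of this family is that of the binary form $N|_m$. It has
four simple zeros, at the branch points of the double cover
$\Gamma_5\to\PP^1$ given by the ruling. So $A_j$ is a $\PP^1$-bundle over
$\Gamma_5$. The conic $X\cap\Lambda_m=\{N|_m+y_5^2=0\}$ is a pair of
distinct lines for these four values of $m$, and is smooth otherwise. Thus
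exactly 8 of the lines of $X$ belong to $A_j$.

A line of $Z_e$ belongs to $A_1\cap A_2$ exactly when it projects to a
point, that is, when it passes through $n_+$ or $n_-$. By the equations,
the lines of $Z_e$ through $n_\pm$ are those joining $n_\pm$ to a point of
$\Gamma_5$. They form two disjoint copies of $\Gamma_5$ in $F(Z_e)$, and
none of them lies in $X$. Finally, $n_+$ and $n_-$ are smooth points of
every quadric $Z_e\cap\Lambda_m$, so each ruling of it has exactly one line
through each of them. The two copies of $\Gamma_5$ are therefore sections
of $A_j\to\Gamma_5$. Lemma \ref{l.lines} completes the proof.
\end{proof}

\begin{corollary}
The morphism $\Phi$ is flat and surjective, with connected fibers.
\end{corollary}

\begin{proof}
By Theorem \ref{t.main}, $\Phi$ is a surjective equidimensional morphism of
smooth varieties, so it is flat. The fiber $S_0$ is connected because it is
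stable under scaling and contains the zero section. The other fibers are
connected by Theorem \ref{t.level}.
\end{proof}

\end{document}
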